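\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ls}{\mathcal{L}_{2s}}
\newcommand{\Ds}{(-\Delta)^s}

\begin{document}

\title[Refined regularity via a mean value formula]{Refined regularity for the fractional Poisson equation via a mean value formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the H\"older, Schauder, Ln-Lipschitz and $C^{2s+\alpha}$ estimates of Chen, Li, Wu and Xin for nonnegative solutions of
$$
\Ds u(x)=f(x),\quad x\in B_1,
$$
in which no global norm of $u$ appears. We test the equation with the dilates of one bump function and integrate over the scales. This gives a mean value formula with a positive kernel that dominates its own derivatives, and all the estimates are read off from this formula. The proof uses no fundamental solution, Poisson kernel, maximum principle or previously known regularity estimate. It applies in every dimension and to distributional solutions.
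\end{abstract}

\maketitle

\section{Introduction and main results}

The fractional Laplacian is the basic model of a diffusion with long jumps, and it arises in probability, fluid mechanics and the theory of phase transitions (see \cite{BV,FR}). For $n\ge1$ and $0<s<1$, it is given by
\begin{equation}\label{def}
\begin{aligned}
\Ds u(x)&=C_{n,s}\lim_{\varepsilon\to0}\int_{|x-y|>\varepsilon}\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy\\
&=\frac{C_{n,s}}{2}\int_{\R^n}\frac{2u(x)-u(x+z)-u(x-z)}{|z|^{n+2s}}\,dz,
\end{aligned}
\end{equation}
with a normalizing constant $C_{n,s}>0$. Both expressions make sense when $u$ is $C^{1,1}$ near $x$ and belongs to
$$
\Ls=\Big\{u\in L^1_{loc}(\R^n)\ \Big|\ \|u\|_{\Ls}:=\int_{\R^n}\frac{|u(x)|}{1+|x|^{n+2s}}\,dx<\infty\Big\}.
$$

We write $B_r$ for the ball of radius $r$ centered at the origin, and consider the fractional Poisson equation
\begin{equation}\label{FP}
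\Ds u(x)=f(x),\quad x\in B_1.
\end{equation}
The standard interior estimates for \eqref{FP} contain $\|u\|_{L^\infty(\R^n)}$ or $\|u\|_{\Ls}$ on the right hand side \cite{Sil,RS14,FR}. For solutions that change sign, some global quantity is unavoidable, because every smooth function can be approximated in $B_1$ by $s$-harmonic functions \cite{DSV}. This is an obstacle to blow-up arguments in unbounded domains, where only local bounds on the rescaled solutions are at hand.

Chen, Li, Wu and Xin \cite{CLWX} showed that for \emph{nonnegative} solutions the local norm $\|u\|_{L^\infty(B_1)}$ is enough; see also the survey \cite{CGL}. Earlier, Jin, Li and Xiong \cite[Theorem 2.11]{JLX} had obtained the Schauder estimate of this type for $u\in\dot H^s(\R^n)$ by the extension method. The proof in \cite{CLWX} subtracts the Riesz potential of $f$ from $u$. The $s$-harmonic remainder is represented by the Poisson kernel of the ball and bounded by comparison with an explicit barrier. The potential is then estimated separately for each range of exponents.

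The shortest other route known to us combines two results. The half Harnack inequality \cite[Theorem 2.2]{RS19} bounds $\|u\|_{\Ls}$ by local quantities. The interior estimates \cite[Corollaries 2.4 and 2.5]{RS14} then bound the H\"older norms of $u$. Most of the work lies in the second step, which rests on a cut-off argument and on the whole space theory of \cite{Sil}, and the borderline exponents need a further argument. For globally bounded solutions, Bucur and Karakhanyan \cite{BK} treat general moduli of continuity by solving Dirichlet problems in dyadic balls.

It is natural to ask whether the local bound and the gain of $2s$ derivatives can both be obtained directly from \eqref{def}. We show that they follow from a single identity.

Here are the ingredients. For a function $g$ on $\R^n$, put $g_t(x)=t^{-n}g(x/t)$. Take a radially nonincreasing bump function $\varphi$, and let $P(x)$ be $1/n$ times the average of $\Ds\varphi$ over the ball $B_{|x|}$. After normalizing $\varphi$, every solution of \eqref{FP} satisfies
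\begin{equation}\label{MV}
u=h+w\ \text{ in }B_{3/4},\qquad h:=P*u,\qquad w:=\int_0^1t^{2s-1}\,\varphi_t*f\,dt.
\end{equation}
The kernel is positive and satisfies $|D^kP|\le C_kP$. For $u\ge0$ this gives $|D^kh|\le C_kh$, so the value of $h$ at one point controls all its derivatives nearby. The function $w$ is a superposition of mollifications of $f$. Its regularity, for all exponents at once, comes from splitting the integral at $t=|x-y|$.

Several of these ideas have precedents. That a kernel dominating its derivatives yields local bounds for nonnegative solutions is the key observation of \cite{CLWX}, made there for the Poisson kernel. Mean value formulas with regular kernels have been obtained by averaging Poisson kernels (Bogdan and Byczkowski \cite{BB}, see also Fall \cite{Fall}), by truncating the fundamental solution (Silvestre \cite{Sil}), and by extension (Aimar, Beltritti and G\'omez \cite{ABG}). Integration over scales is the device behind Calder\'on's reproducing formula \cite{Cal}. Reading H\"older regularity from the derivatives of regularizations is classical \cite[Chapter V]{Stein}, and Trudinger \cite{Tru} proved Schauder estimates in this way. Our contribution is the direct construction of $P$ from a bump function, which we have not found in the literature, and the resulting proof. None of the works cited is used in the proof.

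Before stating the results, we fix some notation. Given $f\in L^\infty(B_1)$, we call $u\in\Ls$ a \emph{solution} of \eqref{FP} if
\begin{equation}\label{weak}
\int_{\R^n}u\,\Ds\eta\,dx=\int_{B_1}f\eta\,dx\quad\text{for all }\eta\in C_c^\infty(B_1).
\end{equation}
This includes the pointwise solutions in $C^{1,1}_{loc}\cap\Ls$ considered in \cite{CLWX}, as we check at the start of Section 2. We shall see that $u$ has a continuous representative in $B_{3/4}$, and we always use it. Nonnegative means nonnegative in all of $\R^n$.

We choose the representative of $f$ so that $\sup|f|=\|f\|_{L^\infty(B_1)}$, and set
$$
\omega_f(r)=\sup\{|f(x)-f(y)| : x,y\in B_1,\ |x-y|\le r\}.
$$
The Dini and Ln-Lipschitz norms are
\begin{align*}
\|f\|_{C^{\alpha,Dini}(\bar B_1)}&=\|f\|_{C^0(\bar B_1)}+\int_0^2\frac{\omega_f(r)}{r^{1+\alpha}}\,dr,\\
\|u\|_{C^{m,\ln L}(\Omega)}&=\|u\|_{C^m(\Omega)}+\sup_{x\ne y\in\Omega}\frac{|D^mu(x)-D^mu(y)|}{|x-y|\,\big|\ln\min(|x-y|,1/2)\big|}.
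\end{align*}
Finally, $[\gamma]$ and $\{\gamma\}$ are the integer and fractional parts of $\gamma$.

We begin with the H\"older estimate for bounded data.

\begin{theorem}\label{th1}
Let $f\in L^\infty(B_1)$, and let $u\in\Ls$ be a nonnegative solution of \eqref{FP}. Then, with $C=C(n,s)$,
\begin{align*}
\|u\|_{C^{[2s],\{2s\}}(B_{1/2})}&\le C\Big(\|f\|_{L^\infty(B_1)}+\inf_{B_{3/4}}u\Big)&&\text{if }s\ne\tfrac12,\\
\|u\|_{C^{0,\ln L}(B_{1/2})}&\le C\Big(\|f\|_{L^\infty(B_1)}+\inf_{B_{3/4}}u\Big)&&\text{if }s=\tfrac12.
\end{align*}
\end{theorem}

For H\"older continuous data, one has the Schauder and Ln-Lipschitz estimates.

\begin{theorem}\label{th2}
Let $f\in C^\alpha(\bar B_1)$ with $0<\alpha<1$, and let $u\in\Ls$ be a nonnegative solution of \eqref{FP}. Then, with $C=C(n,s,\alpha)$,
\begin{align*}
\|u\|_{C^{[2s+\alpha],\{2s+\alpha\}}(B_{1/2})}&\le C\Big(\|f\|_{C^\alpha(\bar B_1)}+\inf_{B_{3/4}}u\Big)&&\text{if }2s+\alpha\notin\N,\\
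\|u\|_{C^{2s+\alpha-1,\ln L}(B_{1/2})}&\le C\Big(\|f\|_{C^\alpha(\bar B_1)}+\inf_{B_{3/4}}u\Big)&&\text{if }2s+\alpha\in\N.
\end{align*}
\end{theorem}

A Dini condition removes the logarithm.

\begin{theorem}\label{th3}
Let $f\in C^{\alpha,Dini}(\bar B_1)$ with $0<\alpha<1$ and $2s+\alpha\in\N$, and let $u\in\Ls$ be a nonnegative solution of \eqref{FP}. Then $u$ is $2s+\alpha$ times continuously differentiable in $B_{1/2}$ and, with $C=C(n,s,\alpha)$,
$$
\|u\|_{C^{2s+\alpha}(B_{1/2})}\le C\Big(\|f\|_{C^{\alpha,Dini}(\bar B_1)}+\inf_{B_{3/4}}u\Big).
$$
\end{theorem}

\begin{remark}
Since $\inf_{B_{3/4}}u\le\|u\|_{L^\infty(B_1)}$, these statements contain the three regularity theorems of \cite{CLWX}, as well as the sharper form in \cite[Remark 1.4]{CLWX}. The applications to superlinear equations given in that paper are not treated here.
\end{remark}

In Section 2 we prove the formula \eqref{MV}, estimate $h$ and $w$, and deduce Theorem \ref{th1}. Section 3 obtains Theorems \ref{th2} and \ref{th3} from the same estimates.

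\section{H\"older regularity}

Throughout, $C$ denotes a positive constant depending only on $n$, $s$ and, where it occurs, $\alpha$. The constants $C_k$ may also depend on $k$.

We first check that a pointwise solution $u\in C^{1,1}_{loc}(B_1)\cap\Ls$ satisfies \eqref{weak}. Write $\delta_zg(x)=2g(x)-g(x+z)-g(x-z)$. For each $z$, a change of variables gives $\int u\,\delta_z\eta\,dx=\int\eta\,\delta_zu\,dx$. Multiplying by $|z|^{-n-2s}$ and integrating in $z$ yields \eqref{weak}. Fubini's theorem applies because $\int|\delta_zu(x)|\,|z|^{-n-2s}dz$ is bounded on the support of $\eta$, while $\int|\delta_z\eta(x)|\,|z|^{-n-2s}dz=O\big((1+|x|)^{-n-2s}\big)$.

Now fix a radial function $\varphi\in C_c^\infty(B_{1/4})$, nonincreasing in $|x|$, with $\varphi(0)>0$. The function $\psi:=\Ds\varphi$ is radial, and it is smooth because derivatives fall on $\varphi$ in \eqref{def}. Define
\begin{equation}\label{P}
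P(x):=\int_1^\infty\psi_t(x)\,\frac{dt}{t}=\int_0^1\tau^{n-1}\psi(\tau x)\,d\tau=\frac{1}{n|B_{|x|}|}\int_{B_{|x|}}\psi\,dy.
\end{equation}
The second form comes from $\tau=1/t$ and shows that $P\in C^\infty(\R^n)$. The third holds for $x\ne0$, by polar coordinates.

\begin{lemma}\label{kernel}
For all $x\in\R^n$ and $k\ge1$,
$$
0<P(x)\le C(1+|x|)^{-n-2s}\qquad\text{and}\qquad|D^kP(x)|\le C_kP(x).
$$
\end{lemma}

\begin{proof}
Integrate the first formula in \eqref{def} for $\varphi$ over $B_R$; the limit in $\varepsilon$ is uniform. The pairs of points that both lie in $B_R$ cancel by antisymmetry. For the remaining pairs the integrand is nonnegative, since $\varphi$ is radially nonincreasing. By monotone convergence,
\begin{equation}\label{flux}
\int_{B_R}\psi\,dy=C_{n,s}\int_{|y|<R}\int_{|z|>R}\frac{\varphi(y)-\varphi(z)}{|y-z|^{n+2s}}\,dz\,dy>0.
\end{equation}
Hence $P(x)>0$ for $x\ne0$. Also $P(0)=\psi(0)/n>0$, because $\varphi$ is nonconstant and has its maximum at $0$. By compactness, the lemma holds for $|x|\le1$.

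For $|x|>1$ we have
$$
-\psi(x)=C_{n,s}\int_{B_{1/4}}\frac{\varphi(y)}{|x-y|^{n+2s}}\,dy,
$$
and $|x-y|\ge|x|/2$ in this integral. Therefore
\begin{equation}\label{psi}
0<-\psi(x)\le C|x|^{-n-2s},\qquad|D^k\psi(x)|\le C_k|x|^{-k}\big(-\psi(x)\big).
\end{equation}
Moreover, for $R>1$ the identity \eqref{flux} reads $\int_{B_R}\psi=-\int_{\R^n\setminus B_R}\psi$. In polar coordinates, this says that
$$
P(x)=\int_1^\infty\tau^{n-1}\big(-\psi(\tau x)\big)\,d\tau,\qquad|x|>1.
$$
Inserting \eqref{psi}, we find $P(x)\le C|x|^{-n-2s}$ and
$$
|D^kP(x)|\le\int_1^\infty\tau^{n-1+k}\,|(D^k\psi)(\tau x)|\,d\tau\le C_k|x|^{-k}P(x)\le C_kP(x).
$$
This proves the lemma.
\end{proof}

In particular $0<\int P<\infty$. Multiplying $\varphi$ by a positive constant, we assume from now on that $\int P=1$.

For $x\in B_{3/4}$ and $0<t\le1$, the function $\varphi_t(x-\cdot)$ belongs to $C_c^\infty(B_1)$. So $F_t:=\varphi_t*f$ is well defined and smooth in $B_{3/4}$, with $|F_t|\le C\|f\|_{L^\infty(B_1)}$. Consequently $w=\int_0^1t^{2s-1}F_t\,dt$ is continuous, and
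\begin{equation}\label{w0}
\|w\|_{L^\infty(B_{3/4})}\le C\|f\|_{L^\infty(B_1)}.
\end{equation}
By Lemma \ref{kernel} and dominated convergence, $h=P*u$ is smooth for every $u\in\Ls$, and $D^kh=(D^kP)*u$.

\begin{lemma}\label{mean}
If $f\in L^\infty(B_1)$ and $u\in\Ls$ solves \eqref{FP}, then $u=h+w$ a.e.\ in $B_{3/4}$.
\end{lemma}

\begin{proof}
Let $x\in B_{3/4}$ and $0<t\le1$. By scaling, $\Ds\varphi_t=t^{-2s}\psi_t$. Thus \eqref{weak} with $\eta=\varphi_t(x-\cdot)$ gives
$$
\psi_t*u(x)=t^{2s}F_t(x).
$$
By \eqref{P}, $P_\varepsilon=\int_\varepsilon^\infty\psi_t\,dt/t$, and so $P_\varepsilon-P=\int_\varepsilon^1\psi_t\,dt/t$. Fubini's theorem, justified by \eqref{psi} and $u\in\Ls$, yields
$$
P_\varepsilon*u(x)=h(x)+\int_\varepsilon^1t^{2s-1}F_t(x)\,dt,\qquad0<\varepsilon<1.
$$
As $\varepsilon\to0$, the right hand side tends to $h+w$ uniformly. The left hand side tends to $u$ in $L^1(B_{3/4})$. Indeed, $P_\varepsilon$ is an approximate identity, so $P_\varepsilon*(u\chi_{B_2})\to u\chi_{B_2}$ in $L^1$. The rest of $u$ contributes at most $C\varepsilon^{2s}\|u\|_{\Ls}$ in $B_{3/4}$, since $P_\varepsilon(y)\le C\varepsilon^{2s}|y|^{-n-2s}$.
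\end{proof}

From now on we identify $u$ with the continuous function $h+w$ in $B_{3/4}$. The next lemma is the only place where the sign of $u$ is used.

\begin{lemma}\label{hest}
Under the assumptions of Theorem \ref{th1}, for every $k\ge0$,
$$
\|D^kh\|_{L^\infty(B_{3/4})}\le C_k\Big(\|f\|_{L^\infty(B_1)}+\inf_{B_{3/4}}u\Big).
$$
\end{lemma}

\begin{proof}
We may assume that $u$ is not zero a.e., so that $h>0$. Since $u\ge0$, Lemma \ref{kernel} gives
$$
|D^kh|\le|D^kP|*u\le C_k\,P*u=C_kh.
$$
For $k=1$ this says that $|\nabla\ln h|\le C$. Hence, for all $x,y\in B_{3/4}$,
$$
|D^kh(x)|\le C_kh(x)\le C_kh(y)=C_k\big(u(y)-w(y)\big).
$$
Now use \eqref{w0} and take the infimum over $y$.
\end{proof}

To estimate $w$, we need only two elementary properties of mollification. For $x,y\in B_{3/4}$, $0<t\le1$ and $k\ge1$,
\begin{equation}\label{moll}
|F_t(x)-F_t(y)|\le C\omega_f(|x-y|),\qquad|D^kF_t(x)|\le C_kt^{-k}\omega_f(t).
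\end{equation}
The first is immediate. The second holds because $D^k\varphi$ has integral zero, so that
$$
D^kF_t(x)=t^{-k}\int_{B_{1/4}}D^k\varphi(z)\big(f(x-tz)-f(x)\big)\,dz.
$$

\begin{lemma}\label{west}
Let $0\le\alpha<1$, and suppose that $|f|\le A$ and $\omega_f(r)\le Ar^\alpha$ for all $r>0$. Write $2s+\alpha=m+\theta$, with $m\ge0$ an integer and $0<\theta\le1$. Then
$$
\|w\|_{C^{m,\theta}(B_{1/2})}\le CA\quad\text{if }\theta<1,\qquad
\|w\|_{C^{m,\ln L}(B_{1/2})}\le CA\quad\text{if }\theta=1.
$$
\end{lemma}

\begin{proof}
By \eqref{moll},
\begin{equation}\label{scale}
t^{2s-1}|D^kF_t|\le C_kA\,t^{m-k+\theta-1},\qquad k\ge1.
\end{equation}
For $k\le m$ this is integrable on $(0,1)$. So we may differentiate $m$ times under the integral defining $w$, and together with \eqref{w0} we get $\|w\|_{C^m(B_{1/2})}\le CA$.

Let $x,y\in B_{1/2}$ with $\delta=|x-y|\in(0,1)$. The scales $t<\delta$ contribute
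$$
\int_0^\delta t^{2s-1}|D^mF_t(x)-D^mF_t(y)|\,dt\le CA\delta^\theta.
$$
This is \eqref{scale} with $k=m$ if $m\ge1$. If $m=0$, it follows from $|F_t(x)-F_t(y)|\le CA\delta^\alpha$. For the scales $t>\delta$, we use the mean value theorem and \eqref{scale} with $k=m+1$. Altogether,
$$
|D^mw(x)-D^mw(y)|\le CA\Big(\delta^\theta+\delta\int_\delta^1t^{\theta-2}\,dt\Big).
$$
If $\theta<1$, the bracket is at most $C\delta^\theta$. If $\theta=1$, it equals $\delta(1+|\ln\delta|)$, which is at most $C\delta|\ln\min(\delta,1/2)|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
By Lemma \ref{mean}, $u=h+w$. Lemma \ref{hest} bounds $\|h\|_{C^3(B_{1/2})}$, which dominates every norm of $h$ occurring in Theorems \ref{th1}--\ref{th3}. So in all three theorems only $w$ remains to be estimated.

Apply Lemma \ref{west} with $\alpha=0$ and $A=2\|f\|_{L^\infty(B_1)}$. We have $(m,\theta)=([2s],\{2s\})$ if $s\ne\frac12$, and $(m,\theta)=(0,1)$ if $s=\frac12$. These give the two asserted estimates.
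\end{proof}

\section{Schauder regularity, Ln-Lipschitz regularity and \texorpdfstring{$C^{2s+\alpha}$}{C(2s+alpha)} regularity}

As just noted, it suffices to estimate $w$.

\begin{proof}[Proof of Theorem \ref{th2}]
Apply Lemma \ref{west} with $A=\|f\|_{C^\alpha(\bar B_1)}$. We have $(m,\theta)=([2s+\alpha],\{2s+\alpha\})$ if $2s+\alpha\notin\N$, and $(m,\theta)=(2s+\alpha-1,1)$ if $2s+\alpha\in\N$. These give the two asserted estimates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
For $1\le k\le2s+\alpha$ and $0<t\le1$, \eqref{moll} gives
$$
t^{2s-1}|D^kF_t|\le Ct^{2s-1-k}\omega_f(t)\le C\,\frac{\omega_f(t)}{t^{1+\alpha}}.
$$
The right hand side is integrable by assumption. By dominated convergence, $w$ has continuous derivatives up to order $2s+\alpha$. Together with \eqref{w0}, this shows that $\|w\|_{C^{2s+\alpha}(B_{1/2})}\le C\|f\|_{C^{\alpha,Dini}(\bar B_1)}$.
\end{proof}

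\begin{remark}
If $u$ changes sign, Lemma \ref{kernel} still gives $|D^kh|\le C_k\|u\|_{\Ls}$ in $B_{3/4}$. Hence Theorems \ref{th1}--\ref{th3} hold for all solutions with $\|u\|_{\Ls}$ in place of $\inf_{B_{3/4}}u$, and the same proof recovers the standard interior estimates.
\end{remark}

\end{document}
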